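\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\vep}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of Komuro expansivity]{A Short Proof of Komuro Expansivity for Multi-Singular Hyperbolic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pacifico, Yang, Yang and Zheng that multi-singular hyperbolic sets of $C^1$ flows are robustly Komuro expansive, with uniform constants. Rescaling the gap between two shadowing orbits produces a nonzero normal vector, which we show to lie in both bundles of the dominated splitting. The singularities are handled by one estimate on the difference of two passage times, derived from a standard inequality for linear differential equations. No foliations or Poincar\'e maps are constructed.
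\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a uniformly hyperbolic set, two orbits that stay close for all time must coincide, even when one of them is reparametrized. Bowen and Walters \cite{BW} made this the definition of an expansive flow. For flows without singularities the robust form of the property is detected by the derivative: it is equivalent to the absence of nonzero bounded orbits of the linear Poincar\'e flow. This result of Moriyasu, Sakai and Sun \cite{MSS} extends a theorem of Ma\~n\'e \cite{Ma} for diffeomorphisms.

A singularity accumulated by regular orbits calls for a different definition. Komuro \cite{Ko} found one and verified it for the geometric Lorenz attractor. Ara\'ujo, Pacifico, Pujals and Viana \cite{APPV} verified it for all three-dimensional singular-hyperbolic attractors, the class singled out in \cite{MPP}. Ara\'ujo and Cerqueira \cite{AC} treated sectional-hyperbolic attracting sets whose center-unstable bundle is two-dimensional, or which are strongly dissipative.

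To accommodate singularities of different indices, Bonatti and da Luz \cite{BdL} introduced multi-singular hyperbolicity. Wen and Wen \cite{WW} showed that it implies rescaling expansivity, where the permitted distance between orbits is proportional to the flow speed. Komuro expansivity is harder, since the two orbits may spend very different times near a singularity, and Artigue \cite{Ar} recorded it as an open question. It was recently proved by Pacifico, F.~Yang, J.~Yang and Zheng \cite{PYYZ}. Their proof builds fake foliations on Liao's scaled normal sections and further foliations near each singularity. It then transfers lengths between these coordinate systems along an invariant center-unstable graph.

Our purpose is to prove the same theorem without these constructions. Beyond elementary facts on differential equations, we use two textbook results: the roughness of exponential dichotomies, and the description of the strong stable manifold of a singularity by a rate of convergence.

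\subsection{Background}

Let $M$ be a closed Riemannian manifold and $X$ a $C^1$ vector field on $M$, with flow $(f_t)$ and zero set $\Sing(X)$. The flow of another vector field $Y$ is written $(f^Y_t)$. At a regular point $x$, let $N(x)=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:N(x)\to N(f_t(x))$ is $Df_t$ followed by orthogonal projection.

\begin{definition}\label{d.lorenz}
A hyperbolic singularity $\sigma$ is \emph{Lorenz-like} if there is a dominated splitting $T_\sigma M=E^{ss}\oplus E^c\oplus E^u$, where $E^{ss}\oplus E^c$ is the stable space, $\dim E^c=1$, and the exponent $\lambda^c$ on $E^c$ and the least exponent $\lambda^u$ on $E^u$ satisfy $0<-\lambda^c<\lambda^u$. It is \emph{reversed Lorenz-like} if it is Lorenz-like for $-X$. In that case the splitting is written $E^s\oplus E^c\oplus E^{uu}$.
\end{definition}

We use the definition of multi-singular hyperbolicity adopted in \cite{PYYZ}, which comes from Crovisier, da Luz, Yang and Zhang \cite{CLYZ}.

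\begin{definition}\label{d.msh}
A compact invariant set $\Lambda\not\subset\Sing(X)$ is \emph{multi-singular hyperbolic} if the normal bundle over $\Lambda\setminus\Sing(X)$ has a $\psi_t$-invariant splitting $N^{cs}\oplus N^{cu}$, with constant dimensions, satisfying the following conditions.
\begin{enumerate}
\item There are $\eta,T>0$ such that for all regular $x\in\Lambda$ and $t\ge T$,
\[
\|\psi_t|_{N^{cs}(x)}\|\cdot\|\psi_{-t}|_{N^{cu}(f_t(x))}\|<e^{-\eta t}.
\]
\item For every sufficiently small compact isolating neighborhood $V_0$ of $\Lambda\cap\Sing(X)$ there are $\eta,T>0$ such that, if $x,f_t(x)\in\Lambda\setminus V_0$ and $t\ge T$, then
\[
\|\psi_t|_{N^{cs}(x)}\|<e^{-\eta t}\quad\text{and}\quad\|\psi_{-t}|_{N^{cu}(f_t(x))}\|<e^{-\eta t}.
\]
\item Each singularity $\sigma\in\Lambda$ is either Lorenz-like, with $\dim E^{ss}=\dim N^{cs}$ and $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$, or reversed Lorenz-like, with $\dim E^{uu}=\dim N^{cu}$ and $W^{uu}(\sigma)\cap\Lambda=\{\sigma\}$.
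\end{enumerate}
\end{definition}

Replacing $X$ by $-X$ preserves this definition. It exchanges $N^{cs}$ with $N^{cu}$, and it exchanges the two types of singularities.

A \emph{reparametrization} is an increasing homeomorphism $\theta:\RR\to\RR$. The flow of $Y$ is \emph{Komuro expansive} on an invariant set if for each $\vep>0$ there is $\delta>0$ such that, for all $x,y$ in the set and every reparametrization $\theta$ with $\theta(0)=0$,
\begin{equation}\label{e.komuro}
\begin{split}
&d\big(f^Y_t(x),f^Y_{\theta(t)}(y)\big)<\delta\ \text{ for all }t\in\RR\\
&\qquad\Longrightarrow\quad f^Y_{\theta(t_0)}(y)\in f^Y_{[t_0-\vep,\,t_0+\vep]}(x)\ \text{ for some }t_0\in\RR.
\end{split}
\end{equation}

\subsection{Statement of the main result}

The following is the main expansivity theorem of \cite{PYYZ}.

\begin{main}\label{m.e}
Let $\Lambda$ be a multi-singular hyperbolic set of a $C^1$ vector field $X$. There are a $C^1$ neighborhood $\cU$ of $X$ and an open neighborhood $U$ of $\Lambda$ such that every $Y\in\cU$ is Komuro expansive on $\Lambda_Y=\bigcap_{t\in\RR}f^Y_t(U)$. For each $\vep>0$, a single $\delta>0$ works for all $Y\in\cU$.
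\end{main}

The set $\Lambda$ need not be transitive or isolated. The proof gives \eqref{e.komuro} for all $x\in\Lambda_Y$ and all $y\in M$, with $\delta=\min\{\delta_0,c\vep\}$ for some constants $\delta_0,c>0$. The paper \cite{PYYZ} goes on to treat star flows and periodic orbit counting. We do not reprove those applications, which use Theorem~\ref{m.e} only through its statement.

\subsection{Outline of the proof}

Suppose the theorem fails along a sequence of pairs of orbits. Let $m_n$ be the supremum of the gap between the $n$th pair, measured only away from the singularities. Divide the gap by $m_n$ at a place where this supremum is nearly attained. In the limit we get a regular point $p\in\Lambda$ and a nonzero vector $v\in N(p)$ such that $\psi_t(v)$ is bounded away from the singularities. If the forward orbit of $p$ does not converge to a singularity, condition (2) gives $v\in N^{cs}(p)$ at once. If it does, Proposition~\ref{p.passage} bounds the growth of $v$, and domination gives the same conclusion. By symmetry $v\in N^{cu}(p)$ as well, which is impossible.

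All hyperbolicity is used along one orbit of $X$ itself. We therefore never iterate an estimate over successive passages, and we do not need to know that multi-singular hyperbolicity is an open property.

The principle that robust expansivity follows from the absence of bounded orbits of the derivative is that of \cite{Ma,MSS}. Estimating a passage near a saddle from data at both ends goes back to Shilnikov \cite{Sh}. The role of the condition $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$ is familiar from \cite{MPP,LGW}, and aligning two passages at their exits is also a step in \cite[Section~4.1]{PYYZ}. What we add is the passage-time estimate of Proposition~\ref{p.passage}, which allows the rescaling argument to work in the presence of singularities.

\section{Preliminaries}\label{s.prelim}

From now on an \emph{orbit} of $Y$ is a parametrized solution of $x'=Y(x)$.

\subsection{Exponential dichotomies}

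The next statement is the roughness theorem \cite[Lecture~4, Proposition~1]{Co}, applied to the constant matrix $A-bI$.

\begin{theorem}\label{t.rough}
Let $A$ be a real square matrix, and let $b\in\RR$ be different from the real parts of its eigenvalues. There are $\vep_0,\nu,K>0$ with the following property. Suppose $A(t)$ is continuous with $\|A(t)-A\|\le\vep_0$ for $t\ge0$, and let $\Phi(t,s)$ be the evolution operator of $u'=A(t)u$. Then there are projections $P(t)$ with $P(t)\Phi(t,s)=\Phi(t,s)P(s)$ such that, for $t\ge s\ge0$,
\[
\|\Phi(t,s)P(s)\|\le Ke^{(b-\nu)(t-s)},\qquad
\|\Phi(s,t)(I-P(t))\|\le Ke^{-(b+\nu)(t-s)}.
\]
The rank of $P(t)$ is the number of eigenvalues of $A$, counted with multiplicity, whose real part is less than $b$.
\end{theorem}

Every solution satisfies $u(t)=\Phi(t,0)P(0)u(0)+\Phi(t,T)(I-P(T))u(T)$. Hence
\begin{equation}\label{e.ends}
|u(t)|\le Ke^{(b-\nu)t}|u(0)|+Ke^{-(b+\nu)(T-t)}|u(T)|,\qquad 0\le t\le T.
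\end{equation}

\subsection{Neighborhoods of the singularities}

The singularities in $\Lambda$ are hyperbolic, so there are finitely many. Let $\sigma$ be one of them. For either type, Definition~\ref{d.lorenz} says that the eigenvalue $\lambda^c$ of $DX(\sigma)$ on $E^c$ is strictly closer to the imaginary axis than all the others. Fix $a=a_\sigma$ such that
\[
|\lambda^c|<a<|\operatorname{Re}\lambda|\quad\text{for every other eigenvalue }\lambda.
\]
By Definition~\ref{d.msh}(3), for either type,
\begin{equation}\label{e.count}
\text{exactly $\dim N^{cs}+1$ eigenvalues of $DX(\sigma)$ have real part less than $a$.}
\end{equation}
If $\sigma$ is Lorenz-like, the strong stable manifold theorem \cite[\S5]{HPS} gives
\begin{equation}\label{e.ss}
W^{ss}(\sigma)=\{p\in M: d(f_t(p),\sigma)=O(e^{-at})\text{ as }t\to+\infty\}.
\end{equation}

Choose $\vep_0,\nu,K$ that work in Theorem~\ref{t.rough} for $A=\pm DX(\sigma)$ and $b\in\{-a,0,a\}$, for every singularity $\sigma\in\Lambda$. Take a smooth chart centered at each $\sigma$, and put
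\[
V_\sigma=\{|z|<r\},\qquad B_\sigma=\{|z|\le 2r\},\qquad V=\bigcup_\sigma V_\sigma.
\]
We take $r>0$ and a bounded $C^1$ neighborhood $\cU_0$ of $X$ so small that the balls $B_\sigma$ are pairwise disjoint and $\|DY(z)-DX(\sigma)\|\le\vep_0$ for $z\in B_\sigma$ and $Y\in\cU_0$. On $B_\sigma$ we compute in the chart, whose norm is uniformly equivalent to the Riemannian one.

\begin{lemma}\label{l.ends}
Let $Y\in\cU_0$, let $x,y:[0,T]\to B_\sigma$ be orbit segments of $Y$, and put $w=y-x$. For $b=\pm a$,
\begin{equation}\label{e.three}
e^{-bt}|w(t)|\le K\big(|w(0)|+e^{-bT}|w(T)|\big),\qquad 0\le t\le T.
\end{equation}
Moreover, $B_\sigma$ contains at most one full orbit of $Y$, and such an orbit is a singularity. Every forward orbit of $X$ contained in $B_\sigma$ converges to $\sigma$.
\end{lemma}

\begin{proof}
We have $w'=A(t)w$, where $A(t)=\int_0^1DY(x(t)+sw(t))\,ds$ is within $\vep_0$ of $DX(\sigma)$. Extend $A(t)$ as a constant for $t\ge T$. Then \eqref{e.ends} holds for $w$ with $b\in\{-a,0,a\}$, and it implies \eqref{e.three}.

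For two full orbits in $B_\sigma$, apply \eqref{e.ends} with $b=0$ on $[t-T,t+T]$ and let $T\to\infty$. This gives $w(t)=0$ for all $t$. In particular a full orbit in $B_\sigma$ equals all its time translates, so it is constant. Finally, take $Y=X$, $x\equiv\sigma$ and $b=0$ in \eqref{e.ends}, and let $T\to\infty$. This gives $|y(t)|\le Ke^{-\nu t}|y(0)|$.
\end{proof}

\subsection{Away from the singularities}

Fix a compact neighborhood $Q$ of $\Lambda\setminus V$ containing no zero of $X$. In finitely many charts covering $Q$ we have $f^Y_s(z)-z=sY(z)+O(s^2)$, uniformly in $Y\in\cU_0$. So, after shrinking $\cU_0$, there are $c,\rho>0$ such that
\begin{equation}\label{e.box}
d(z,f^Y_s(z))\ge c|s|\qquad\text{for }z\in Q,\ |s|\le2\rho,\ Y\in\cU_0.
\end{equation}
Decreasing $\rho$, we also arrange that for each $\sigma$,
\begin{equation}\label{e.margin}
f^Y_{[-\rho,\rho]}\big(\{|z|\le 3r/2\}\big)\subset B_\sigma\qquad\text{for }Y\in\cU_0.
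\end{equation}
All the choices in this section are also valid for $-X$, with $-\cU_0$ in place of $\cU_0$.

\section{Estimates near singularities}\label{s.sing}

Fix a singularity $\sigma\in\Lambda$ of either type. We compare two long passages through $B_\sigma$ whose entrances and exits are close, but whose durations may differ. We first bound the difference of the durations, and then the distance between the two orbits at equal times.

\begin{proposition}\label{p.passage}
Let $Y_n\in\cU_0$ converge to $X$ in the $C^1$ topology, and let $0<m_n\to0$. Let $x_n:[0,T_n]\to B_\sigma$ and $y_n:[0,T_n']\to B_\sigma$ be orbit segments of $Y_n$ with $S_n:=\min\{T_n,T_n'\}\to\infty$. Suppose that $x_n(0)$ and $x_n(T_n)$ converge to points of $\Lambda\setminus\{\sigma\}$, and that
\[
|y_n(0)-x_n(0)|+|y_n(T_n')-x_n(T_n)|=O(m_n).
\]
Then there is $C>0$ such that, for all $n$,
\begin{enumerate}
\item $\min\{1,|T_n'-T_n|\}\le Cm_ne^{aS_n}$;
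\item $|y_n(t)-x_n(t)|\le Cm_ne^{at}$ for $0\le t\le S_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement is symmetric in $x_n$ and $y_n$, so assume $T_n\le T_n'$. Put $\tau_n=T_n'-T_n$ and $\kappa_n=\min\{1,\tau_n\}$. Both the speed and the diameter of $B_\sigma$ are bounded, so there is a constant $L$ with
\begin{equation}\label{e.secant}
|y_n(t+\tau_n)-y_n(t)|\le L\kappa_n,\qquad 0\le t\le T_n.
\end{equation}

\smallskip\noindent\emph{Proof of (1).}
The hypotheses and assertion (1) are unchanged if we replace $X$ by $-X$ and traverse both segments backward. So we may assume that $\sigma$ is Lorenz-like. If (1) fails, then along a subsequence $\kappa_n>0$,
\[
m_ne^{aT_n}=o(\kappa_n),\qquad\text{and}\qquad\tau_n\to\tau\in[0,\infty].
\]
Align the two segments at their exits by setting $w_n(t)=y_n(t+\tau_n)-x_n(t)$ for $0\le t\le T_n$. Then $|w_n(0)|=O(\kappa_n)$ by \eqref{e.secant}, and $e^{aT_n}|w_n(T_n)|=o(\kappa_n)$. Hence \eqref{e.three} with $b=-a$ gives
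\[
|w_n(t)|\le C_1\kappa_ne^{-at},
\]
with $C_1$ independent of $n$ and $t$. For fixed $t$, Gronwall's inequality gives $|y_n(t)-x_n(t)|=O(m_n)=o(\kappa_n)$. Therefore
\begin{equation}\label{e.fast}
\limsup_{n\to\infty}\frac{|y_n(t+\tau_n)-y_n(t)|}{\kappa_n}\le C_1e^{-at}\qquad\text{for every }t\ge0.
\end{equation}

Let $p=\lim x_n(0)$ and $p(t)=f_t(p)$. Then $y_n(t)\to p(t)$ locally uniformly on $[0,\infty)$. So $p(t)$ stays in $B_\sigma$, and it tends to $\sigma=0$ by Lemma~\ref{l.ends}. We claim that $|p(t)|=O(e^{-at})$.
\begin{itemize}
\item If $\tau=0$, then \eqref{e.fast} says that $|p'(t)|\le C_1e^{-at}$. Integrate from $t$ to $\infty$.
\item If $0<\tau<\infty$, it gives $|p(t+\tau)-p(t)|\le C_1e^{-at}$. Sum this over the times $t,t+\tau,t+2\tau,\dots$
\item If $\tau=\infty$, the segments $y_n(\tau_n+\cdot)$ lie in $B_\sigma$ on the intervals $[-\tau_n,T_n]$, which exhaust $\RR$. Any limit of them is a full orbit of $X$ in $B_\sigma$, hence equals $\sigma$. So \eqref{e.fast} says that $|p(t)|\le C_1e^{-at}$.
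\end{itemize}
By \eqref{e.ss}, $p\in W^{ss}(\sigma)$. Since $p\in\Lambda\setminus\{\sigma\}$, this contradicts Definition~\ref{d.msh}(3).

\smallskip\noindent\emph{Proof of (2).}
Here $\sigma$ is again of either type. By \eqref{e.secant} and (1),
\[
|y_n(T_n)-x_n(T_n)|\le L\kappa_n+O(m_n)=O(m_ne^{aT_n}).
\]
Now apply \eqref{e.three} with $b=a$ to $y_n-x_n$ on $[0,T_n]$.
\end{proof}

The next lemma shows that the growth rate in (2) is slow enough to detect $N^{cs}$.

\begin{lemma}\label{l.slow}
Let $p\in\Lambda$ be a regular point whose forward orbit lies in $B_\sigma$. If $v\in N(p)$ and $|\psi_t(v)|=O(e^{at})$ as $t\to+\infty$, then $v\in N^{cs}(p)$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of all $u\in N(p)$ with $|\psi_t(u)|=O(e^{at})$. Apply Theorem~\ref{t.rough} with $b=a$ to the variational equation $u'=DX(f_t(p))u$. For every $u\in T_pM$,
\[
|(I-P(0))u|\le Ke^{-(a+\nu)t}\,|(I-P(t))Df_t(u)|,
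\]
because $(I-P(0))u=\Phi(0,t)(I-P(t))Df_t(u)$. The same bound holds with $|Df_t(u)|$ as the last factor. Taking $u=X(p)$, whose images $X(f_t(p))$ are bounded, we get $(I-P(0))X(p)=0$. Hence $I-P(t)$ annihilates $X(f_t(p))$ for all $t\ge0$. For $u\in Z$ it follows that
\[
|(I-P(0))u|=|\Phi(0,t)(I-P(t))\psi_t(u)|\le Ke^{-(a+\nu)t}|\psi_t(u)|\longrightarrow0.
\]
Thus $Z\oplus\RR X(p)$ lies in the range of $P(0)$, and \eqref{e.count} gives $\dim Z\le\dim N^{cs}$.

Write $v=v^{cs}+v^{cu}$ and suppose $v^{cu}\ne0$. By Definition~\ref{d.msh}(1), for large $t$,
\[
|\psi_t(v)|\ge\big(e^{\eta t}|v^{cu}|-|v^{cs}|\big)\,\|\psi_t|_{N^{cs}(p)}\|\ge\|\psi_t|_{N^{cs}(p)}\|.
\]
Then $Z$ contains $N^{cs}(p)\oplus\RR v$, which contradicts the bound on $\dim Z$.
\end{proof}

\section{Expansivity: proof of Theorem \ref{m.e}}\label{s.proof}

Given orbits $x,y:\RR\to M$ of $Y\in\cU_0$ and a reparametrization $\theta$, define the \emph{gap}
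\[
D(t)=\min_{|s|\le\rho}d\big(x(t),\,y(\theta(t)+s)\big).
\]
We do not require $\theta(0)=0$. Thus we may translate the parameters of $x$ and $y$ independently and adjust $\theta$, which only translates $D$.

\begin{proposition}\label{p.gap}
There are a $C^1$ neighborhood $\cU\subset\cU_0$ of $X$, an open neighborhood $U$ of $\Lambda$ and $\delta_0>0$ with the following property. If $Y\in\cU$, $x(\RR)\subset U$ and $d(x(t),y(\theta(t)))\le\delta_0$ for all $t$, then $D(t)=0$ whenever $x(t)\notin V$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $Y_n\to X$ in $\cU_0$, orbits $x_n,y_n$ of $Y_n$ and reparametrizations $\theta_n$ such that
\begin{equation}\label{e.close}
d(x_n(t),\Lambda)\le 1/n,\qquad d\big(x_n(t),y_n(\theta_n(t))\big)\le1/n\qquad\text{for all }t,
\end{equation}
and whose gaps $D_n$ satisfy
\[
m_n:=\sup\{D_n(t):x_n(t)\notin V\}\in(0,1/n].
\]
Translate the parameter of $x_n$ so that $x_n(0)\notin V$ and $D_n(0)\ge m_n/2$. Then translate that of $y_n$ so that the minimum defining $D_n(0)$ is attained at $y_n(0)$. Thus
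\[
m_n/2\le d(x_n(0),y_n(0))=D_n(0)\le m_n,\qquad|\theta_n(0)|\le\rho.
\]
Passing to a subsequence, $x_n(0)\to p\in\Lambda\setminus V$ and, in a chart at $p$,
\[
\frac{y_n(0)-x_n(0)}{m_n}\longrightarrow v\in T_pM,\qquad|v|\ge\tfrac12.
\]
Write $p(t)=f_t(p)$. Both $x_n(t)$ and $y_n(t)$ converge to $p(t)$, locally uniformly in $t$. For each $t$ the maps $f^{Y_n}_t$ converge to $f_t$ in the $C^1$ topology. So, in a chart at $p(t)$,
\begin{equation}\label{e.linear}
\frac{y_n(t)-x_n(t)}{m_n}\longrightarrow Df_t(v).
\end{equation}

\medskip\noindent\emph{Step 1: $\theta_n(t)\to t$ locally uniformly.}
We have $d(y_n(0),y_n(\theta_n(0)))\le2/n$, so $\theta_n(0)\to0$ by \eqref{e.box}. If the claim fails, the intermediate value theorem gives $\gamma\in(0,\rho]$ and, along a subsequence, times $t_n\to t_*\in\RR$ with $|\theta_n(t_n)-t_n|=\gamma$. Passing to the limit in \eqref{e.close} gives $p(t_*)=p(t_*\pm\gamma)$ for one choice of sign. Then $f_\gamma(p)=p$, contrary to \eqref{e.box}.

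\medskip\noindent\emph{Step 2: $v\in N(p)$, and $|\psi_t(v)|\le1$ whenever $p(t)\notin\overline V$.}
Fix $t$ with $p(t)\notin V$. By Step 1, for large $n$ the gap $D_n(t)$ is the minimum of $d(x_n(t),y_n(t+s))$ over an interval of values of $s$ that contains $[-\rho/2,\rho/2]$ and is contained in $[-2\rho,2\rho]$. The value at $s=0$ is $O(m_n)$ by \eqref{e.linear}. So a minimizer $s_n$ satisfies $d(y_n(t),y_n(t+s_n))=O(m_n)$. Since $y_n(t)\in Q$ for large $n$, \eqref{e.box} gives $s_n=O(m_n)$. On the other hand, for any convergent sequence $\alpha_n\to\alpha$, \eqref{e.linear} gives
\[
\frac{d\big(x_n(t),y_n(t+m_n\alpha_n)\big)}{m_n}\longrightarrow|Df_t(v)+\alpha X(p(t))|.
\]
Minimizing over $\alpha$, we conclude that
\begin{equation}\label{e.gap}
\frac{D_n(t)}{m_n}\longrightarrow\dist\big(Df_t(v),\,\RR X(p(t))\big).
\end{equation}
At $t=0$ the left side also tends to $|v|$, so $v\in N(p)$. The right side of \eqref{e.gap} is therefore $|\psi_t(v)|$. If $p(t)\notin\overline V$, then $x_n(t)\notin V$ for large $n$, so $D_n(t)\le m_n$ and $|\psi_t(v)|\le1$.

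\medskip\noindent\emph{Step 3: $v\in N^{cs}(p)$.}
There are two cases.

\smallskip\noindent\emph{Case 1. There are times $t_k\to+\infty$ with $p(t_k)\notin\overline V$.}
Apply Definition~\ref{d.msh}(2) with a small compact isolating neighborhood $V_0\subset V$, and write $v=v^{cs}+v^{cu}$. For large $k$, Step 2 gives
\[
e^{\eta t_k}|v^{cu}|\le|\psi_{t_k}(v^{cu})|\le|\psi_{t_k}(v)|+|\psi_{t_k}(v^{cs})|\le1+|v^{cs}|.
\]
Hence $v^{cu}=0$.

\smallskip\noindent\emph{Case 2. For some $\sigma$, we have $p(t)\in\overline{V_\sigma}$ for all large $t$.}
By Lemma~\ref{l.ends}, $p(t)\to\sigma$. Choose $t_1$ with $p(t)\in V_\sigma$ for all $t\ge t_1$. Let $T_n\in[t_1,\infty]$ be the first time from $t_1$ on at which $x_n$ is not in $V_\sigma$, so that $T_n\to\infty$. By \eqref{e.close} and \eqref{e.margin}, for large $n$,
\begin{equation}\label{e.inside}
y_n(\theta_n(t)+s)\in B_\sigma\qquad\text{for all finite }t\in[t_1,T_n]\text{ and }|s|\le\rho.
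\end{equation}
Also $|\theta_n(t_1)-t_1|\le\rho$ for large $n$, by Step 1. Passing to a subsequence, the $T_n$ are either all finite or all infinite.

Suppose they are finite. Then $x_n(T_n)\in\partial V_\sigma$, so $D_n(T_n)\le m_n$. That is, there is $T_n'$ with
\[
|T_n'-\theta_n(T_n)|\le\rho\quad\text{and}\quad d\big(x_n(T_n),y_n(T_n')\big)\le m_n.
\]
Step 1 and the monotonicity of $\theta_n$ give $T_n'\to\infty$, and \eqref{e.inside} gives $y_n([t_1,T_n'])\subset B_\sigma$. We have $x_n(t_1)\to p(t_1)\in\Lambda\setminus\{\sigma\}$, and $|y_n(t_1)-x_n(t_1)|=O(m_n)$ by \eqref{e.linear}. Along a subsequence, $x_n(T_n)$ converges to a point of $\Lambda\cap\partial V_\sigma$. So Proposition~\ref{p.passage} applies to the segments $x_n|_{[t_1,T_n]}$ and $y_n|_{[t_1,T_n']}$. It gives a constant $C$ such that, for every $t\ge t_1$,
\begin{equation}\label{e.growth}
|y_n(t)-x_n(t)|\le Cm_ne^{at}\qquad\text{for all large }n.
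\end{equation}

Suppose instead that the $T_n$ are infinite. Since $\theta_n$ is surjective, \eqref{e.inside} shows that $y_n$, like $x_n$, stays in $B_\sigma$ on $[t_1,\infty)$. Apply \eqref{e.three} with $b=a$ on $[t_1,T]$ and let $T\to\infty$. This gives \eqref{e.growth} again.

By \eqref{e.linear} and \eqref{e.growth}, $|\psi_t(v)|\le|Df_t(v)|=O(e^{at})$. Lemma~\ref{l.slow} shows that $\psi_{t_1}(v)\in N^{cs}(p(t_1))$, and hence $v\in N^{cs}(p)$.

\medskip\noindent\emph{Step 4: the contradiction.}
Replace $X$ and $Y_n$ by $-X$ and $-Y_n$. Replace $x_n(t)$, $y_n(t)$ and $\theta_n(t)$ by $x_n(-t)$, $y_n(-t)$ and $-\theta_n(-t)$. This leaves $m_n$, $p$ and $v$ unchanged and exchanges $N^{cs}$ with $N^{cu}$. Step 3 now gives $v\in N^{cu}(p)$. So $v=0$, contrary to $|v|\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m.e}]
Take $\cU$, $U$ and $\delta_0$ from Proposition~\ref{p.gap}. Shrink $U$ so that $U\subset V\cup Q$. Shrink $\delta_0$ so that the $\delta_0$-neighborhood of each $V_\sigma$ lies in $B_\sigma$. Given $\vep>0$, put $\delta=\min\{\delta_0,c\vep\}$, with $c$ as in \eqref{e.box}. Let $Y\in\cU$, and let $x,y$ be orbits of $Y$ with $x(\RR)\subset U$ and $d(x(t),y(\theta(t)))<\delta$ for all $t$, for some reparametrization $\theta$.

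Suppose first that $x(t_0)\notin V$ for some $t_0$. Then $D(t_0)=0$, so $y(\theta(t_0))=x(t_0+s)$ for some $|s|\le\rho$. Since $x(t_0)\in Q$, \eqref{e.box} gives
\[
c|s|\le d(x(t_0),x(t_0+s))<\delta\le c\vep.
\]
Thus $y(\theta(t_0))\in x([t_0-\vep,t_0+\vep])$.

Otherwise $x(\RR)\subset V_\sigma$ for some $\sigma$. As $\theta$ is surjective, $y(\RR)\subset B_\sigma$. By Lemma~\ref{l.ends}, $x$ and $y$ are the same singularity of $Y$, and the conclusion of \eqref{e.komuro} holds for every $t_0$.
\end{proof}

\begin{remark}
The surjectivity of $\theta$ was used only when a half-orbit of $x$ stays in $V$. Consider only orbits $x$ that lie outside $V$ at arbitrarily large positive and negative times. For these, the same proof applies to all continuous, strictly increasing $\theta:\RR\to\RR$. By Lemma~\ref{l.ends}, this covers every orbit of $X$ in $\Lambda$ that avoids the stable and unstable manifolds of the singularities. We thus recover the variant stated at the end of \cite[Section~5]{PYYZ}.
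\end{remark}

\end{document}
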